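\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{center}
{\bf The PI-exponent of a four-dimensional simple algebra\\ by counting words}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
We give a short elementary proof of the theorem of Zaicev and Repov\v{s} on a
four-dimensional simple unital algebra with non-integer PI-exponent. The
codimensions are bounded on both sides by numbers of words in four letters. The
proof uses no representation theory and is valid over every field.}

\vskip .2in
{\em Keywords}: polynomial identities, codimensions, PI-exponent, cycle lemma.
\vskip .2in

\section{Introduction}

This note concerns the growth of polynomial identities of a nonassociative
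algebra over an arbitrary field $F$. General references for the subject are
\cite{D} and \cite{GZbook}.

The identities of an algebra $A$ are measured by its codimensions $c_n(A)$, and
the limit of $\sqrt[n]{c_n(A)}$, when it exists, is the PI-exponent of $A$. In
characteristic zero it exists and is an integer for associative PI-algebras
\cite{GZ99} and for finite-dimensional Lie, Jordan and alternative algebras
\cite{Z02}, \cite{GSZ}. For an infinite-dimensional Lie algebra it need not be an
integer \cite{ZM}, \cite{VZM}.

Zaicev and Repov\v{s} \cite[Theorem 1]{ZR} found a simple unital algebra $W$ of
dimension four whose exponent, in characteristic zero, is $3.6107\ldots$\,. A
series of simple unital algebras with distinct non-integer exponents is given in
\cite{MB}, and related examples for semigroup-graded identities appear in
\cite{G}, \cite{GJJ}.

The only earlier computation of the exponent of $W$ that we know is the one in
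\cite{ZR}. It goes through the cocharacter of $W$: multialternating polynomials
are built for several families of Young diagrams, and an extremal diagram is
then adjusted by moving boxes. It also relies on a polynomial bound for the
colength \cite{GMZ}, on estimates for character degrees and the existence of the
exponent of a finite-dimensional simple algebra \cite{GZ12}, and on the solution
of an extremal problem in \cite{VZM}.

Here we prove the same theorem, over any field, without these results
(Theorem~\ref{t1}). The main step is Lemma~\ref{l3}: suitable products of the
polynomials $x$, $[x,y]$ and $[x,[y,z]]$ have a triangular matrix of values on
$W$. The existence of the exponent and its value are obtained together. The only
facts used without proof are Stirling's formula and the weighted inequality of
the arithmetic and geometric means.

Several ingredients are borrowed. The use of the grading for the upper bound, and
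of products of factors with value $\pm1$ for the lower bound, comes from
\cite[Lemmas 3 and 4]{ZR}. Lemma~\ref{l1}(a) is a weak form of the cycle lemma
\cite{DM}. Lemma~\ref{l2} refines the usual count giving
$c_n(A)\le(\dim A)^{n+1}$ (see \cite{BD}). Products of variables and commutators
are a standard tool for unital algebras \cite{D}, and the argument by least words
is of the kind used to prove that standard polytabloids are independent \cite{J}.
The maximum in Lemma~\ref{l4} was found in \cite{VZM}; we recover it by the usual
proof of Gibbs' inequality.

\section{Basic notions and definitions}

Let $P_n$ be the space of multilinear polynomials in $x_1,\ldots,x_n$ in the free
nonassociative $F$-algebra, and let $Id(A)$ be the ideal of identities of an
algebra $A$. Then
$$
c_n(A)=\dim\frac{P_n}{P_n\cap Id(A)},\qquad
\exp(A)=\lim_{n\to\infty}\sqrt[n]{c_n(A)},
$$
provided that the limit exists. We write $[x,y]=xy-yx$. Products of several
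factors are left-normed.

A {\em word} is a sequence $w=(w_1,\ldots,w_n)$ of letters from $\{-1,0,1,2\}$,
and its {\em weight} is $\wt(w)=w_1+\cdots+w_n$. Let $N_n(s)$ be the number of
words of length $n$ and weight $s$.

\medskip
{\bf Definition.} A word is {\em admissible} if it has weight $0$ and each of its
prefixes has weight at most $0$.

\begin{lemma}\label{l1}
{\rm (a)} There are at least $N_n(0)/n$ admissible words of length $n$.

{\rm (b)} The positions of an admissible word can be partitioned into blocks, not
necessarily of consecutive positions, so that each block, read from left to
right, is
$$
(0),\qquad (-1,1)\qquad\mbox{or}\qquad(-1,-1,2).
$$
\end{lemma}

{\em Proof.} (a) Write a word of weight $0$ as $uv$, where $u$ is a prefix of
maximal weight. A prefix of $vu$ is either a prefix $v'$ of $v$, of weight
$\wt(uv')-\wt(u)\le0$, or a word $vu'$ with $u'$ a prefix of $u$, of weight
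$\wt(u')-\wt(u)\le0$. So $vu$ is admissible. Thus every word of weight $0$ is one
of the at most $n$ cyclic shifts of some admissible word.

(b) Read the word from left to right. On meeting a letter $k\ge0$, put it in a
block with $k$ earlier letters $-1$ that have not yet been used. This is
possible: if the prefix before this letter has weight $s$, then exactly $-s$ of
its letters $-1$ are unused, and $s+k\le0$. At the end no letter $-1$ is left,
because the total weight is $0$.
\hfill $\Box$

\section{The four-dimensional algebra and its codimensions}

The algebra $W$ of \cite{ZR} has basis $e_{-1},e_0,e_1,e_2$. The element $e_0$ is
its unit, and the only nonzero products of the other three basis elements are
$$
e_{-1}e_1=e_0,\qquad e_{-1}e_2=e_1,\qquad e_1e_1=e_2.
$$
Thus $W$ is ${\mathbb Z}$-graded, with $e_i$ of degree $i$.

For $f\in P_n$ and a word $w$ of length $n$, put
$f(w)=f(e_{w_1},\ldots,e_{w_n})$. By multilinearity, $f\in Id(W)$ if and only if
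$f(w)=0$ for every $w$.

\begin{lemma}\label{l2}
$c_n(W)\le N_n(-1)+N_n(0)+N_n(1)+N_n(2)$.
\end{lemma}

{\em Proof.} By the grading, $f(w)$ is a scalar multiple of $e_{\wt(w)}$ if
$-1\le\wt(w)\le2$, and is zero otherwise. Hence $P_n\cap Id(W)$ is defined in
$P_n$ by one linear equation for each word of weight $-1$, $0$, $1$ or $2$.
\hfill $\Box$

\begin{lemma}\label{l3}
$c_n(W)\ge N_n(0)/n$.
\end{lemma}

{\em Proof.} Order the letters by
$$
0\prec-1\prec1\prec2,
$$
and order words of equal length lexicographically. The only nonzero commutators
of basis elements are
$$
[e_{-1},e_1]=-[e_1,e_{-1}]=e_0,\qquad [e_{-1},e_2]=-[e_2,e_{-1}]=e_1.
$$
This gives the following table.
$$
\begin{array}{l|l}
\mbox{polynomial}&\mbox{all words on which it is nonzero, in increasing order}\\
\hline
g_0=x&(0),\ (-1),\ (1),\ (2)\\
g_1=[x,y]&(-1,1),\ (-1,2),\ (1,-1),\ (2,-1)\\
g_2=[x,[y,z]]&(-1,-1,2),\ (-1,2,-1)
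\end{array}
$$
The first words of the three rows are the three blocks of Lemma~\ref{l1}(b), and
each $g_k$ takes the value $e_0$ on the first word of its row.

For each admissible word $w$ of length $n$, fix a partition as in
Lemma~\ref{l1}(b). To a block with positions $i_0<\cdots<i_k$ attach the
polynomial $g_k(x_{i_0},\ldots,x_{i_k})$, and let $f_w\in P_n$ be the product of
these polynomials in any order. For example, for $w=(-1,-1,0,1,-1,2)$ one can
take $f_w=[x_1,[x_5,x_6]]\,[x_2,x_4]\,x_3$. We claim that
\begin{equation}\label{e1}
f_w(w)=e_0,\qquad f_w(v)=0\quad\mbox{for all }v\prec w.
\end{equation}
The first equality holds because every factor takes the value $e_0$. For the
second, let $B$ be the block containing the first position at which $v$ and $w$
differ. The restriction of $v$ to $B$ precedes the restriction of $w$ to $B$. By
the table, the factor attached to $B$ vanishes on $v$.

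Now let $f=\sum_w\alpha_wf_w$ be a nontrivial linear combination, and let $v$ be
the least admissible word with $\alpha_v\ne0$. By (\ref{e1}),
$f(v)=\alpha_ve_0\ne0$. So the $f_w$ are linearly independent modulo $Id(W)$, and
by Lemma~\ref{l1}(a) there are at least $N_n(0)/n$ of them.
\hfill $\Box$

\section{Estimates of the PI-exponent}

As in \cite{ZR}, put
$$
\Phi(x_1,\ldots,x_4)=\frac1{x_1^{x_1}x_2^{x_2}x_3^{x_3}x_4^{x_4}}\qquad(0^0=1),
$$
and let $T\subset{\mathbb R}^4$ be given by
$$
x_1\ge x_2\ge x_3\ge x_4\ge0,\qquad x_1+x_2+x_3+x_4=1,\qquad x_1-x_3=2x_4.
$$
For us $x_i$ is the frequency of the letter $i-2$ in a word, and the last
equation says that the weight is zero.

Let $\tau$ be the unique positive root of $2\tau^3+\tau^2=1$; clearly $\tau<1$.
Set
$$
M=\tau^{-1}+1+\tau+\tau^2,\qquad z_i=\frac{\tau^{i-2}}M\quad(1\le i\le4).
$$
The $z_i$ are positive, decrease and have sum $1$, and the equation for $\tau$
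gives $z_1-z_3=2z_4$. So $z=(z_1,\ldots,z_4)$ lies in $T$.

\begin{lemma}\label{l4}
$\max\{\Phi(x)\mid x\in T\}=\Phi(z)=M$.
\end{lemma}

{\em Proof.} If $x\in T$, then $\sum_i(i-2)x_i=0$. Hence, by the weighted
inequality of the means,
$$
\Phi(x)=\prod_{x_i>0}\left(\frac{\tau^{i-2}}{x_i}\right)^{x_i}
\le\sum_{x_i>0}\tau^{i-2}\le M.
$$
For $x=z$ every fraction in the product equals $M$, so $\Phi(z)=M$.
\hfill $\Box$

\begin{theorem}\label{t1}
Over any field, the PI-exponent of $W$ exists, and
$$
\exp(W)=\max\{\Phi(x)\mid x\in T\}=\tau^{-1}+1+\tau+\tau^2=3.610718613\ldots
$$
\end{theorem}

{\em Proof.} Since $\tau<1$, every word counted in Lemma~\ref{l2} satisfies
$\tau^{\wt(w)-2}\ge1$. Summing over all words of length $n$, we get
\begin{equation}\label{e2}
c_n(W)\le\sum_w\tau^{\wt(w)-2}=\tau^{-2}M^n.
\end{equation}

For the lower bound, put
$$
n_3=\lfloor nz_3\rfloor,\quad n_4=\lfloor nz_4\rfloor,\quad
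n_1=n_3+2n_4,\quad n_2=n-n_1-n_3-n_4.
$$
Then $0\le n_i\le nz_i$ for $i=1,3,4$, so $n_2\ge0$, and $n_i=nz_i+O(1)$ for all
$i$. A word in which each letter $i-2$ occurs $n_i$ times has weight $0$. By
Lemma~\ref{l3} and Stirling's formula, there is a constant $C>0$ such that for
all large $n$
\begin{equation}\label{e3}
c_n(W)\ge\frac1n\cdot\frac{n!}{n_1!\,n_2!\,n_3!\,n_4!}
\ge Cn^{-5/2}\,\Phi\left(\frac{n_1}n,\ldots,\frac{n_4}n\right)^n.
\end{equation}
Since $\Phi$ is continuous and $\Phi(z)=M$, the $n$th roots of the right-hand
sides of (\ref{e2}) and (\ref{e3}) both tend to $M$. So $\exp(W)$ exists and
equals $M$, which is the maximum of $\Phi$ on $T$ by Lemma~\ref{l4}.

Finally, $\tau=0.6572981061\ldots$, which gives $M=3.610718613\ldots$\,. This
agrees to within $10^{-9}$ with the approximation $3.610718614$ stated in
\cite{ZR}.
\hfill $\Box$

\begin{cor}
Over every field, $W$ is a simple unital algebra whose PI-exponent is not an
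integer and is less than its dimension.
\end{cor}

{\em Proof.} Only simplicity remains to be checked. Left multiplication by
$e_{-1}$ acts as $e_2\mapsto e_1\mapsto e_0\mapsto e_{-1}\mapsto0$. So every
nonzero ideal contains $e_{-1}$, and hence the unit $e_{-1}e_1$.
\hfill $\Box$

\end{document}
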